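\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\nutr}{\nu_{\mathrm{tr}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Def}[1]{\textbf{#1}}

\begin{document}

\title[Shadows, Sinks, and the VC-Dimension of Polytopes]{Shadows, Sinks, and the VC-Dimension of \\ Polytopes with Few Vertices}
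\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polytope with $k$ vertices in $\R^d$ is specified by $dk$ real numbers. One
might expect the VC-dimension of such polytopes to exceed $dk$ by at most a
logarithmic factor, as it does for polytopes with $k$ facets. Kupavskii's
bounds, of orders $dk$ and $d^2k\log k$, leave this open. We show that the
VC-dimension is $\Theta(d^2k\log(2k/d))$ for all $k\ge d\ge4$, and that it is
$\Theta(k^3)$ for $d\ge k$.

Our setting has a parallel in the geometry of pivot rules. We view a moving vertex as
a weight that makes one choice in each of many local polytopes, and the points
that it captures as the sinks of these choices. We then construct \emph{digit
polytopes}, whose max-slope path runs through all strings of digits and whose
faces cast shadows that form a Venn diagram.

The same construction determines the order of the largest VC-dimension of the
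translates of a $k$-vertex polytope. It also closes, up to logarithmic factors,
the gap in the pseudo-dimension of projections of linear programs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $p_1,\dots,p_k\in\R^d$, a point $x$ lies in the polytope
$P=\conv(p_1,\dots,p_k)$ precisely if the system
\[
    \lambda_1p_1+\dots+\lambda_kp_k \ = \ x, \qquad
    \lambda_1+\dots+\lambda_k \ = \ 1, \qquad \lambda \ \ge \ 0
\]
is feasible. The \emph{Vapnik--Chervonenkis dimension} measures for how many
points $x$ the answer can be prescribed at will. It governs the number of
samples needed to learn $P$; see~\cite{BEHW,Hanneke}. For polytopes given by
$k$ inequalities it is well understood. Blumer, Ehrenfeucht, Haussler, and
Warmuth~\cite{BEHW} proved the upper bound $O(dk\log k)$, and Csik\'os,
Mustafa, and Kupavskii~\cite{CMK} showed that this is attained for $d\ge4$.
A polytope with $k$ vertices, however, can have exponentially many facets. Long
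and Warmuth~\cite{LW} asked whether the VC-dimension of $k$-vertex polytopes is
even bounded by a polynomial in $d$ and $k$. Some thirty years later,
Kupavskii~\cite{Kup} proved the upper bound $8d^2k\log k$, together with a lower
bound of order $dk$. We know of no earlier lower bound that exceeds the number
$dk$ of parameters by more than a logarithmic factor. In this paper we determine
the order of magnitude. Logarithms are to the base $2$, and all implied
constants are absolute.

The problem has a counterpart in combinatorial convexity. Finitely many sets are
\Def{independent} if they form a Venn diagram, that is, if for every subfamily
some point lies in its members and in none of the other sets.
Gr\"unbaum~\cite{Gru} showed that at most three homothets of a planar convex
body can be independent. Nasz\'odi and Taschuk~\cite{NT} showed that in $\R^3$
there is no bound at all, even for translates. For polytopes it is thus natural
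to ask for a bound in terms of the number of vertices.

\begin{defn}
A family $\mathcal F$ of sets \Def{shatters} a finite set $X$ if every subset of
$X$ is of the form $X\cap F$ with $F\in\mathcal F$. The \Def{VC-dimension} of
$\mathcal F$ is the largest size of a shattered set. We write $\nu(d,k)$ for the
VC-dimension of the family of all polytopes in $\R^d$ with at most $k$ vertices.
We write $\nutr(d,k)$ for the largest VC-dimension of the family of translates
of a single such polytope.
\end{defn}

The polytopes need not be full-dimensional, so both functions are nondecreasing
in $d$ and in $k$. The translates of $K$ shatter $X$ if and only if the sets
$x-K$, $x\in X$, are independent. We are led to two questions.
\begin{enumerate}[(A)]
    \item How large a set can be shattered by translating one polytope?
    \item How large a set can be shattered if all vertices move freely?
\end{enumerate}
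Our main result answers (B).

\begin{theorem}\label{thm:main}
For all $k\ge d\ge4$,
\[
    \nu(d,k) \ = \ \Theta\Bigl(d^2k\,\log\frac{2k}{d}\Bigr).
\]
For all $d\ge k\ge4$, we have $\nu(d,k)=\Theta(k^3)$.
\end{theorem}

Thus Kupavskii's upper bound has the right order for $k\ge d^2$, and it is off
by a factor of order $\log d$ when $k$ is proportional to $d$. For $k\ge d^2$,
polytopes with $k$ vertices have a VC-dimension that is larger by a factor of
order $d$ than that of polytopes with $k$ facets, although the number of
parameters is the same. The assumption $d\ge4$ is needed. For $d\le3$ the number
of facets is linear in $k$, and so is the VC-dimension~\cite{DG}. The lower bound
does not depend on allowing degenerate polytopes.

\begin{cor}\label{cor:full}
For $k\ge2d\ge8$, the family of $d$-dimensional polytopes in $\R^d$ with exactly
$k$ vertices has VC-dimension $\Theta(d^2k\log(2k/d))$.
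\end{cor}

We deduce Theorem~\ref{thm:main} from an answer to question (A).

\begin{theorem}\label{thm:tr}
For all $k\ge d\ge3$,
\[
    \nutr(d,k) \ = \ \Theta\Bigl(d^2\log\frac{2k}{d}\Bigr).
\]
\end{theorem}

A similar setting appears in the work of Black, De Loera, L\"utjeharms, and
Sanyal~\cite{BDLS} on pivot rules. They let one weight vector make a choice at
every vertex of a linear program, attach to each vertex the \emph{local
polytope} of its options, and read off all choices at once from a face of the
Minkowski sum of the local polytopes. In their \emph{neighbotope} the origin is
one of the options, and it is chosen exactly at a sink. In
Section~\ref{sec:sinks} we describe question (A) in these terms. The translation vector
becomes the weight, each point of $X$ gets a local polytope, and the points
covered by the translate are the sinks. Counting sign patterns gives the upper bound in
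Theorem~\ref{thm:tr}. It also shows what a matching example must look like: the
local polytopes have to offer exponentially many options.

In our example these options lie along the path of the \emph{max-slope} rule
of~\cite{BDLS}, which traces the boundary of a two-dimensional shadow. A long
path is not enough. We also need a few faces that tell all of its vertices
apart.

\begin{theorem}\label{thm:venn}
For all $\ell,h\ge1$ there is a polytope $D$, defined by $2\ell$ linear
equations in $2^{h+1}\ell$ nonnegative variables, together with a linear map
$\pi$ to the plane and $\ell h$ faces of $D$ whose images under $\pi$ are
independent.
\end{theorem}

Exponentially large shadows go back to Murty~\cite{Murty} and
Goldfarb~\cite{Goldfarb}; see Amenta and Ziegler~\cite{AZ} for a general
construction. Our polytope is close in spirit to the extended formulations of
Ben-Tal and Nemirovski~\cite{BTN} and to the sawtooth expansion of the parabola
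used by Yarotsky~\cite{Yar} and by Beach, Hildebrand, and Huchette~\cite{BHH}.
Polytopes whose vertices project onto a parabola also appear in the work of
Bach, Disser, Huiberts, and Mosis~\cite{BDHM}. Storing many bits in one real
parameter is the \emph{bit extraction} method for lower bounds on the
VC-dimension of programs and neural networks~\cite{GJ,BHLM}. Our contribution is
to carry out the extraction by a linear program with a fixed matrix, in which
both the stored numbers and the choice of the bit enter only through the
right-hand side. We prove Theorems~\ref{thm:main}, \ref{thm:tr},
and~\ref{thm:venn} in Section~\ref{sec:constructions}. Small dimensions need
other, essentially known, constructions, which we give in
Appendix~\ref{sec:small}. Section~\ref{sec:examples} contains examples and two
questions that remain open.

A similar gap occurs in the data-driven solution of linear programs. Sakaue and
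Oki~\cite{SO} restrict programs with $n$ variables and $m$ inequalities to a
common $p$-dimensional subspace, which is to be learned from examples. They show
that the pseudo-dimension of the resulting value functions is $\Omega(np)$ and,
up to logarithmic factors, $O(np^2)$. In Section~\ref{sec:proj} we recall the
definitions and show that the upper bound is the correct one.

\begin{theorem}\label{thm:proj}
For $n\ge2p$ and $m\ge p\ge20$, this pseudo-dimension is
$\Omega(np^2\log(2m/p))$.
\end{theorem}

\section{Sign patterns, local polytopes, and sinks}\label{sec:sinks}

This section contains the upper bounds. We use Warren's theorem~\cite{Warren} in
the form given in \cite[Theorem~6.2.1]{Mat}: if $N\ge n\ge2$, then $N$ real
polynomials of degree at most $\delta$ in $n$ variables attain at most
$(50\,\delta N/n)^n$ sign vectors in $\{-,0,+\}^N$. The following consequence is
due to Goldberg and Jerrum~\cite{GJ}, up to the constants.

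\begin{lemma}\label{lem:GJ}
Let $n\ge2$ and let $(F_z)_{z\in\R^n}$ be a family of sets that shatters $X$.
Suppose that for every $x\in X$ there are $t\ge1$ polynomials of degree at most
$\delta\ge1$ whose signs at $z$ determine whether $x\in F_z$. Then
$|X|\le2n\log(100\,\delta t)$.
\end{lemma}

\begin{proof}
Let $\mu=|X|/n$. We may assume $\mu\ge1$. Warren's theorem gives
$2^{|X|}\le(50\,\delta t\mu)^n$. Since $\log\mu\le1+\mu/2$, we obtain
$\mu\le\log(100\,\delta t)+\mu/2$.
\end{proof}

For a polytope $Q$ and a weight $u$, let $Q^u$ be the face of $Q$ on which
$y\mapsto u^ty$ is maximal. Fix a polytope
$K=\{y\in\R^d: a_i^ty\le b_i \text{ for } i=1,\dots,f\}$. The \Def{local
polytope} of a point $x\in\R^d$ is
\[
    \Gamma_K(x) \ := \ \conv\bigl(\{0\}\cup\{(-a_i,\ a_i^tx-b_i) : i=1,\dots,f\}\bigr)
    \ \subset \ \R^{d+1}.
\]
For $v\in\R^d$ write $\hat v=(v,1)$. We call $x$ a \Def{sink} of $v$ if
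$0\in\Gamma_K(x)^{\hat v}$. For a finite set $X\subset\R^d$ we form the
Minkowski sum
\[
    \Gamma_{K,X} \ := \ \sum_{x\in X}\Gamma_K(x).
\]
This is modeled on the neighbotope of~\cite{BDLS}, with violated inequalities in
the place of improving neighbors.

\begin{prop}\label{prop:sinks}
Let $d\ge2$. A point $x$ lies in $v+K$ if and only if it is a sink of $v$. The
set of sinks in $X$ depends only on the face $(\Gamma_{K,X})^{\hat v}$. If the
translates of $K$ shatter $X$, then $\Gamma_{K,X}$ has at least $2^{|X|}$ faces
and
\[
    |X| \ \le \ 4d\log(10f).
\]
\end{prop}

\begin{proof}
The weight $\hat v$ takes the value $a_i^t(x-v)-b_i$ on the $i$-th generator of
$\Gamma_K(x)$. Hence the origin is a maximizer if and only if $x-v\in K$. The
normal fan of a Minkowski sum refines the normal fans of its summands. So
$(\Gamma_{K,X})^{\hat v}$ determines every face $\Gamma_K(x)^{\hat v}$, and
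different sets of sinks come from different faces. Finally,
$\Gamma_K(x)^{\hat v}$ is determined by the order in which $\hat v$ puts the
$f+1$ generators. This order is given by the signs of $\binom{f+1}{2}\le f^2$
affine functions of $v$, and Lemma~\ref{lem:GJ} applies.
\end{proof}

\begin{cor}\label{cor:tr_upper}
For $k\ge d\ge2$ we have $\nutr(d,k)=O(d^2\log(2k/d))$.
\end{cor}

\begin{proof}
Let $K\subset\R^d$ have at most $k$ vertices. Every facet of $K$ is spanned by
at most $d$ vertices, and $\aff K$ is described by at most $2d$ inequalities. So
we can take $f\le\sum_{i\le d}\binom ki+2d\le2(ek/d)^d$ in
Proposition~\ref{prop:sinks}.
\end{proof}

If all vertices move, then the inequalities are no longer affine in the
parameters. The next bound follows the approach of Kupavskii~\cite{Kup}, with
the number of polynomials estimated more tightly.

\begin{prop}\label{prop:upper}
For $k\ge d\ge2$ we have $\nu(d,k)=O(d^2k\log(2k/d))$. For all $d$ and $k$ we
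have $\nu(d,k)=O(k^3)$.
\end{prop}

\begin{proof}
We parametrize the polytopes by $(p_1,\dots,p_k)\in\R^{dk}$, with repetitions
allowed. By Carath\'eodory's theorem, $x\in\conv(p_1,\dots,p_k)$ if and only if
$\hat x$ is a nonnegative combination of some linearly independent vectors
among $\hat p_1,\dots,\hat p_k$. Linear independence and membership in a span
are decided by the vanishing of minors of the $(d+1)\times(k+1)$ matrix
$(\hat p_1,\dots,\hat p_k,\hat x)$. By Cramer's rule the coefficients are, up to
known signs, quotients of such minors. So the signs of all minors determine
whether $x$ lies in the polytope. The minors have degree at most $d$, and their
number is at most
\[
    \sum_j\binom{d+1}{j}\binom{k+1}{j} \ = \ \binom{k+d+2}{d+1}
    \ \le \ \Bigl(\frac{2ek}{d}\Bigr)^{d+1}.
\]
Lemma~\ref{lem:GJ} with $n=dk$ gives the first claim.

For the second claim, let $X$ be shattered. Then $X$ lies in a polytope with at
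most $k$ vertices, so $\dim\aff X\le k-1$. Fix an affine embedding of $\aff X$
into $\R^{2k}$. If $P$ has at most $k$ vertices, then
$\dim\aff(X\cup P)\le2k-1$, and the embedding extends to an affine embedding of
$\aff(X\cup P)$. The image of $P$ contains the same points of $X$ as $P$ does.
Therefore $\nu(d,k)\le\nu(2k,k)\le\nu(2k,2k)=O(k^3)$.
\end{proof}

\section{Two constructions: Proof of Theorems \ref{thm:main}, \ref{thm:tr}, and \ref{thm:venn}}\label{sec:constructions}

We first build a polytope that decodes the digits of a number. We then turn it
into a polytope whose translates shatter a large set, and let many vertices
share one copy of the latter.

\subsection{Digit polytopes}\label{sec:digit}

Fix $\ell,h\ge1$ and put $q=2^h$ and $B=3q$. A \Def{digit} is an element $i$ of
$\{0,\dots,q-1\}$, and $\bit_1(i),\dots,\bit_h(i)$ are its binary digits. A
\Def{string} $\bi=(i_1,\dots,i_\ell)$ of digits is stored in the number
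\[
    \tau(\bi) \ := \ \sum_{j=1}^{\ell}3i_jB^{-j} \ \in \ [0,1].
\]
Since $3i_j<B$, the map $\tau$ is injective. Throughout we write
$s(y):=y(1-y)$.

On the set $\Omega=\{0,\dots,q-1\}\times\{0,1\}$ consider the functions
\[
    I(i,\eps) := i, \qquad U(i,\eps) := \eps, \qquad Y := \frac{3I+U}{B}.
\]
All values of $Y$ lie in $[0,1]$. For
$\lambda=(\lambda_1,\dots,\lambda_\ell)\in(\R^\Omega)^\ell$ and a function $Z$
on $\Omega$, put $E_j[Z]:=\sum_{\omega\in\Omega}\lambda_j(\omega)Z(\omega)$.
This is a linear function of $\lambda$. The \Def{digit polytope} $D$ is the set
of all $\lambda\ge0$ that satisfy the $2\ell$ equations
\begin{equation}\label{eqn:D}
    E_j[1]=1 \quad (1\le j\le\ell), \qquad
    E_j[U]=E_{j+1}[Y] \quad (1\le j<\ell), \qquad
    E_\ell[U]=0.
\end{equation}
Thus each $\lambda_j$ is a probability distribution on $\Omega$, and we write
$\Var_j$ for the variance with respect to it. We project $D$ to the plane by
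$\pi=(c,w)$, where
\[
    c(\lambda) \ := \ E_1[Y], \qquad
    w(\lambda) \ := \ \sum_{j=1}^{\ell}B^{-2(j-1)}E_j[s(Y)].
\]

\begin{prop}\label{prop:digit}
Every $\lambda\in D$ satisfies $w(\lambda)\le s(c(\lambda))$. For every string
$\bi$ there is exactly one $\lambda\in D$ with
\begin{equation}\label{eqn:touch}
    c(\lambda)=\tau(\bi) \qquad\text{and}\qquad w(\lambda)\ge s(\tau(\bi)).
\end{equation}
For this point, denoted by $\lambda^{\bi}$, we have $I=i_j$ on the support of
$\lambda^{\bi}_j$ for every $j$.
\end{prop}

\begin{proof}
Let $\lambda\in D$. Put $y_0=c(\lambda)$ and $y_j=E_j[U]$ for $1\le j\le\ell$.
By~\eqref{eqn:D} we have $E_j[Y]=y_{j-1}$ and $y_\ell=0$. As $U$ takes only the
values $0$ and $1$,
\begin{equation}\label{eqn:var}
    \Var_j(U) \ = \ s(y_j), \qquad
    \Var_j(Y) \ = \ s(y_{j-1})-E_j[s(Y)].
\end{equation}
Let $(i,\eps)$ and $(i',\eps')$ be independent samples from $\lambda_j$. Then
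\[
    \Delta_j \ := \ B^2\Var_j(Y)-\Var_j(U) \ = \
    \tfrac12\,\mathbb E\Bigl[\bigl(3(i-i')+\eps-\eps'\bigr)^2-(\eps-\eps')^2\Bigr].
\]
The expression in square brackets is $0$ if $i=i'$ and at least $3$ otherwise.
So $\Delta_j\ge0$, with equality if and only if $I$ is constant on the support
of $\lambda_j$. By~\eqref{eqn:var},
\[
    s(y_{j-1}) \ = \ E_j[s(Y)]+B^{-2}s(y_j)+B^{-2}\Delta_j.
\]
We multiply by $B^{-2(j-1)}$ and sum over $j$. Since $s(y_\ell)=0$, this yields
\begin{equation}\label{eqn:defect}
    s(c(\lambda))-w(\lambda) \ = \ \sum_{j=1}^{\ell}B^{-2j}\Delta_j \ \ge \ 0,
\end{equation}
which is the first claim.

Suppose that $\lambda$ satisfies~\eqref{eqn:touch}. By~\eqref{eqn:defect} all
$\Delta_j$ vanish, so $I$ has a constant value $i_j'$ on the support of
$\lambda_j$. Hence
\begin{equation}\label{eqn:rec}
    y_\ell=0, \qquad y_{j-1}=\frac{3i_j'+y_j}{B} \quad (1\le j\le\ell).
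\end{equation}
It follows that $\tau(\bi)=y_0=\tau(i_1',\dots,i_\ell')$, and so $i_j'=i_j$ for
all $j$. Now~\eqref{eqn:rec} determines all $y_j$, and $\lambda_j$ must put mass
$y_j$ on $(i_j,1)$ and mass $1-y_j$ on $(i_j,0)$. This proves uniqueness.

Conversely, define $y_j$ by~\eqref{eqn:rec} with $i_j'=i_j$. Inductively
$y_j\in[0,1]$, so the masses just described are nonnegative. They
satisfy~\eqref{eqn:D}, we have $c(\lambda)=\tau(\bi)$, and all $\Delta_j$
vanish. By~\eqref{eqn:defect} they satisfy~\eqref{eqn:touch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:venn}]
For $j\in[\ell]$ and $\beta\in[h]$ consider the face
\[
    F_{j,\beta} \ := \ \{\lambda\in D :
    \lambda_j(i,\eps)=0 \text{ whenever } \bit_\beta(i)=0\}.
\]
By Proposition~\ref{prop:digit}, the only point of $D$ above
$(\tau(\bi),s(\tau(\bi)))$ is $\lambda^{\bi}$, and it lies in $F_{j,\beta}$ if
and only if $\bit_\beta(i_j)=1$. The $\ell h$ bits of $\bi$ can be chosen
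freely, so the polygons $\pi(F_{j,\beta})$ are independent.
\end{proof}

\begin{remark}
The shadow $\pi(D)$ lies below the graph of the strictly concave function $s$
and touches it at the points $\pi(\lambda^{\bi})$. These are therefore vertices
of its upper boundary, and the $\lambda^{\bi}$ are vertices of $D$. The
max-slope rule of~\cite{BDLS} for the objective $c$ and the weight $w$ follows
this boundary. Started at the zero string, it visits all $q^\ell$ vertices
$\lambda^{\bi}$ in lexicographic order.
\end{remark}

\subsection{Translates and shared vertices}\label{sec:translates}

One number holds $\ell h$ bits. We now store $\ell$ numbers in a translation
vector and read all of them with a single digit polytope. The point to be tested
selects the number and the face $F_{j,\beta}$.

\begin{prop}\label{prop:translates}
For all $\ell,h\ge1$ there is a polytope $K\subset\R^{6\ell+2}$ with at most
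$3\ell\,4^h$ vertices whose translates shatter a set of $\ell^2h$ points.
\end{prop}

\begin{proof}
A \Def{query} is a triple $Q=(r_0,j_0,\beta_0)\in[\ell]\times[\ell]\times[h]$.
A set $S$ of queries is encoded by the $\ell$ strings $\bi^1,\dots,\bi^\ell$
defined by
\[
    \bit_\beta(i^r_j)=1 \quad\Longleftrightarrow\quad (r,j,\beta)\in S.
\]
Put $\tau_r=\tau(\bi^r)$. We introduce nonnegative variables
$\mu_j(i,\eps,\beta)$ for $j\in[\ell]$, $(i,\eps)\in\Omega$, and $\beta\in[h]$,
and we abbreviate $\lambda_j(i,\eps):=\sum_\beta\mu_j(i,\eps,\beta)$. For a
condition $\phi$, let $[\phi]$ be $1$ if $\phi$ holds and $0$ otherwise. Given
$Q$ and $S$, consider the following system.
\begin{enumerate}[(a)]
    \item The $2\ell$ equations~\eqref{eqn:D} for $\lambda$.
    \item The two equations
    \[
        \sum_{j,i,\eps,\beta}\beta\,\mu_j(i,\eps,\beta)=\ell\beta_0, \qquad
        \sum_{j,i,\eps,\beta}\beta^2\mu_j(i,\eps,\beta)=\ell\beta_0^2.
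    \]
    \item For every $j\in[\ell]$ the inequality
    \[
        \sum_{i,\eps,\beta}\bit_\beta(i)\,\mu_j(i,\eps,\beta) \ \ge \ [j=j_0].
    \]
    \item For every $r\in[\ell]$ the three inequalities
    \[
        c(\lambda)\ge\tau_r-[r\ne r_0], \qquad
        -c(\lambda)\ge-\tau_r-[r\ne r_0], \qquad
        w(\lambda)\ge s(\tau_r)-[r\ne r_0].
    \]
\end{enumerate}
We claim that the system is feasible if and only if $Q\in S$.

Let $\mu$ be a solution. By (a), $\lambda\in D$ and the total mass of $\mu$ is
$\ell$. Then (b) gives $\sum(\beta-\beta_0)^2\mu_j(i,\eps,\beta)=0$, so $\mu$ is
supported on $\beta=\beta_0$. By (d) for $r=r_0$ and
Proposition~\ref{prop:digit}, we have $\lambda=\lambda^{\bi}$ for
$\bi=\bi^{r_0}$. The left-hand side of (c) for $j=j_0$ therefore equals
$\bit_{\beta_0}(i^{r_0}_{j_0})$. This bit must be $1$, and so $Q\in S$.

Conversely, let $Q\in S$. Take $\lambda=\lambda^{\bi}$ for $\bi=\bi^{r_0}$ and
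put $\mu_j(i,\eps,\beta)=[\beta=\beta_0]\,\lambda_j(i,\eps)$. Then (a), (b), and
(c) hold, and so does (d) for $r=r_0$. For $r\ne r_0$ the inequalities (d) hold
because $c(\lambda)$, $\tau_r$, and $s(\tau_r)$ lie in $[0,1]$ and
$w(\lambda)\ge0$. This proves the claim.

The system has $6\ell+2$ rows, and its left-hand sides depend neither on $Q$ nor
on $S$. The right-hand sides for which it is feasible form a cone
$C\subset\R^{6\ell+2}$. This cone is generated by the $2\ell qh$ columns of the
system and by one negative unit vector for each of the $4\ell$ inequalities.
Since $2h\le q$, these are at most $\ell q^2+4\ell\le2\ell\,4^h$ generators. The
right-hand side for $Q$ and $S$ has the form $x_Q-v_S$, where $-v_S$ collects
the terms $\tau_r$, $-\tau_r$, $s(\tau_r)$ and $x_Q$ collects all other terms.
By the claim,
\[
    x_Q-v_S\in C \quad\Longleftrightarrow\quad Q\in S.
\]
Let $K\subseteq C$ be the convex hull of the origin and of the generators
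multiplied by a number $M$. For large $M$, each of the finitely many points
$x_Q-v_S$ that lie in $C$ also lies in $K$. Then $x_Q\in v_S+K$ if and only if
$Q\in S$. In particular the $\ell^2h$ points $x_Q$ are distinct, and they are
shattered by the translates of $K$.
\end{proof}

Taking $N$ separate copies of $K$ would multiply the number of vertices by $N$.
With the Cayley trick (see~\cite{HRS}) each further copy costs only one vertex.

\begin{prop}\label{prop:cayley}
For all $d,g,N\ge1$ we have $\nu(d+3,\,g+N)\ \ge\ N\cdot\nutr(d,g)$.
\end{prop}

\begin{proof}
Let $K\subset\R^d$ have at most $g$ vertices and let its translates shatter $X$.
For $S\subseteq X$ choose $v_S$ with $X\cap(v_S+K)=S$. We show that the $N|X|$
points
\[
    z_{t,x} \ := \ \tfrac12(1,t,t^2,x), \qquad t\in[N],\ x\in X,
\]
are shattered. Given $S_1,\dots,S_N\subseteq X$, let $P$ be the convex hull of
$\{(1,0,0)\}\times K$ and the points $(0,t,t^2,v_{S_t})$ for $t\in[N]$. It has
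at most $g+N$ vertices. By the first coordinate, $z_{t,x}\in P$ if and only if
there are $y\in K$ and a probability distribution $\gamma$ on $[N]$ with
\[
    \sum_u\gamma_uu=t, \qquad \sum_u\gamma_uu^2=t^2, \qquad
    x=y+\sum_u\gamma_uv_{S_u}.
\]
The first two equations say that $\gamma$ is concentrated at $t$. Hence
$z_{t,x}\in P$ if and only if $x\in v_{S_t}+K$, that is, if and only if
$x\in S_t$.
\end{proof}

Together, the two propositions give the explicit bound
\begin{equation}\label{eqn:explicit}
    \nu(6\ell+5,\ 3\ell\,4^h+N) \ \ge \ N\ell^2h.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tr}]
The upper bounds are Proposition~\ref{prop:upper} and
Corollary~\ref{cor:tr_upper}. For the lower bounds, let first $k\ge d\ge24$ and
put
\[
    \ell=\Bigl\lfloor\frac{d}{24}\Bigr\rfloor, \qquad
    h=\Bigl\lfloor\frac12\log\frac{4k}{d}\Bigr\rfloor, \qquad
    N=\Bigl\lfloor\frac k2\Bigr\rfloor.
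\]
Then $\ell,h\ge1$, $6\ell+5\le d$, and $3\ell\,4^h\le k/2$. Moreover
$\ell\ge d/48$, $h\ge\frac14\log(4k/d)$, and $N\ge k/3$.
Proposition~\ref{prop:translates} and~\eqref{eqn:explicit} give
$\nutr(d,k)\ge\ell^2h$ and $\nu(d,k)\ge N\ell^2h$, as required.

For $d<24$ it suffices, by monotonicity, to know that
$\nutr(3,k)=\Omega(\log k)$ and $\nu(4,k)=\Omega(k\log k)$. For large $k$ this
follows from Propositions~\ref{prop:three} and~\ref{prop:four}, and for bounded
$k$ it is trivial. Finally, if $d\ge k\ge4$, then
$\nu(d,k)\ge\nu(k,k)=\Omega(k^3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Only the lower bound needs proof. Let $X$ be a set of size $\nu(d,k-d)$ that is
shattered by polytopes with at most $k-d$ vertices. We enlarge each of these
polytopes by one vertex at a time. As long as it is not full-dimensional, we add
a point outside its affine hull, which happens at most $d$ times. Afterwards we
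add points just beyond the relative interior of a facet until there are exactly
$k$ vertices. Each new point can be taken so close to the current polytope that
no further point of $X$ is captured. As $k-d\ge k/2\ge d$,
Theorem~\ref{thm:main} gives $|X|=\Omega(d^2k\log(2k/d))$.
\end{proof}

\section{Examples and questions}\label{sec:examples}

\begin{example}[Two binary digits]
Let $\ell=2$ and $h=1$, so that $B=6$. The strings $00$, $01$, $10$, $11$ are
stored in the numbers $0$, $\frac1{12}$, $\frac12$, $\frac7{12}$. For the string
$11$, the recursion~\eqref{eqn:rec} gives $y_2=0$, $y_1=\frac12$, and
$y_0=\frac7{12}$. Under $\lambda_1$ the function $Y$ takes the values $\frac12$
and $\frac23$ with equal probability, and under $\lambda_2$ it equals $\frac12$.
Indeed,
\[
    w(\lambda) \ = \ \frac12\Bigl(\frac14+\frac29\Bigr)+\frac1{36}\cdot\frac14
    \ = \ \frac{35}{144} \ = \ s\Bigl(\frac7{12}\Bigr).
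\]
Of the four points on the parabola, $\pi(F_{1,1})$ contains those above
$\frac12$ and $\frac7{12}$, while $\pi(F_{2,1})$ contains those above
$\frac1{12}$ and $\frac7{12}$.
\end{example}

\begin{example}[Simplices]
A $d$-dimensional simplex in $\R^d$ is an intersection of $d+1$ halfspaces, so
such simplices have VC-dimension $O(d^2\log d)$ by~\cite{BEHW}. Every convex
hull of $d+1$ points is a limit of them. Nevertheless
$\nu(d,d+1)=\Theta(d^3)$ by Theorem~\ref{thm:main}. So
Corollary~\ref{cor:full} does not extend to $k=d+1$.
\end{example}

\begin{quest}
What is the order of the VC-dimension of full-dimensional polytopes with $k$
vertices in the range $d+1<k<2d$?
\end{quest}

We have made no attempt to optimize constants, and our upper and lower constants
are far apart.

\begin{quest}
For fixed $d\ge4$, does $\nu(d,k)/(k\log k)$ converge as $k\to\infty$, and to
which value?
\end{quest}

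\section{Projections of linear programs}\label{sec:proj}

An \Def{instance} is a linear program $\max\{g^tx: Ax\le b\}$ with
$A\in\R^{m\times n}$, with $b\ge0$, and with optimal value at most $1$.
Following~\cite{SO}, a matrix $M\in\R^{n\times p}$ assigns to an instance the
value
\[
    u_M(A,b,g) \ := \ \max\{g^tMy : AMy\le b,\ y\in\R^p\},
\]
the optimum over the column space of $M$. The \Def{pseudo-dimension} of the
functions $u_M$ is the VC-dimension of the sets
$\{(A,b,g,\theta): u_M(A,b,g)>\theta\}$, where $\theta$ is a real threshold.

Here we need the digit polytope in terms of few variables and many
inequalities. For a nonempty set $J$ of digits let
\[
    G_J \ := \ \conv\bigl\{\bigl(Y(\omega),U(\omega),s(Y(\omega))\bigr) :
    \omega\in J\times\{0,1\}\bigr\} \ \subset \ \R^3.
\]
This polytope has at most $2q$ vertices. It is therefore described by at most
$4q$ inequalities, by Euler's formula if it is three-dimensional and trivially
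otherwise. For $z\ge0$, the condition $\xi\in zG_J$ is then a system of at most
$4q$ homogeneous linear inequalities in $(z,\xi)$.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Put $\ell=\lfloor p/20\rfloor$, $h=\lfloor\log(2m/p)\rfloor$, and
$R=\lfloor n/4\rfloor$, and keep the notation of Section~\ref{sec:digit}. Since
$3\ell+2R\le n$, we can give distinct coordinates of $\R^n$ the names
\[
    y_0,\dots,y_{\ell-1}, \qquad \eta_1,\dots,\eta_\ell, \qquad
    z_1,\dots,z_\ell, \qquad \alpha_1,\dots,\alpha_R, \qquad
    \gamma_1,\dots,\gamma_R.
\]
We set $y_\ell:=0$. Given strings $\bi^{\rho r}$ for $\rho\in[R]$ and
$r\in[\ell]$, let $L\subset\R^n$ be the subspace on which all unnamed
coordinates vanish and
\[
    \alpha_\rho=\sum_r\tau(\bi^{\rho r})\,z_r, \qquad
    \gamma_\rho=\sum_rs(\tau(\bi^{\rho r}))\,z_r \qquad (\rho\in[R]).
\]
As $\dim L=3\ell\le p$, it is the column space of some $M\in\R^{n\times p}$.

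For $(\rho,r,j_0,\beta)\in[R]\times[\ell]\times[\ell]\times[h]$ let
$J_{j_0}=\{i:\bit_\beta(i)=1\}$, and let $J_j$ be the set of all digits for
$j\ne j_0$. Consider the program that maximizes $z_r$ subject to
\begin{gather*}
    0\le z_r\le1, \qquad z_{r'}=0 \quad (r'\ne r), \qquad
    (y_{j-1},y_j,\eta_j)\in z_rG_{J_j} \quad (j\in[\ell]),\\
    y_0=\alpha_\rho, \qquad \sum_jB^{-2(j-1)}\eta_j\ge\gamma_\rho.
\end{gather*}
It has at most $2\ell+4q\ell+3\le7q\ell\le m$ inequalities, and we pad it with
trivial ones. The origin is feasible and the optimum is at most $1$, so this is
an instance. It does not depend on the strings.

All constraints except $z_r\le1$ are homogeneous. Hence the optimum over $L$ is
$1$ if $L$ contains a feasible point with $z_r=1$, and it is $0$ otherwise.
Write each triple $(y_{j-1},y_j,\eta_j)$ as a convex combination of the
generators of $G_{J_j}$. We see that such a point exists if and only if some
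$\lambda\in F_{j_0,\beta}$ satisfies~\eqref{eqn:touch} for $\bi=\bi^{\rho r}$.
By Proposition~\ref{prop:digit}, the value $u_M$ of the instance is therefore
$\bit_\beta(i^{\rho r}_{j_0})$. These bits are arbitrary. So the
$R\ell^2h=\Omega(np^2\log(2m/p))$ instances, each with the threshold
$\theta=\frac12$, are shattered.
\end{proof}

\appendix
\section{Dimensions three and four}\label{sec:small}

The first construction is a finite form of the example of Nasz\'odi and
Taschuk~\cite{NT}.

\begin{prop}\label{prop:three}
For $h\ge1$ we have $\nutr(3,h2^{h-1})\ge h$.
\end{prop}

\begin{proof}
The points $(i,\beta,i^2+\beta^2)$ with $0\le i<2^h$ and $\beta\in[h]$ lie on a
paraboloid, and so they are in convex position. Let $K$ be the convex hull of
the $h2^{h-1}$ points with $\bit_\beta(i)=1$. Then $(0,\beta,\beta^2)$ lies in
$K-(i,0,i^2)$ if and only if $\bit_\beta(i)=1$.
\end{proof}

The rectangles and the exponential coordinates in the second construction go
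back to Pach and Tardos~\cite{PT}. They were used for unions of halfspaces
in~\cite{CMK}. We only observe that they also work for convex hulls.

\begin{prop}\label{prop:four}
For $h\ge1$ we have $\nu(4,2^{h+4})\ge h2^{h-1}$.
\end{prop}

\begin{proof}
A \Def{switch} is a pair $(j,\sigma)$ with $j\in[h]$ and
$\sigma\in\{0,1\}^{[h]\setminus\{j\}}$. There are $h2^{h-1}$ switches. Given a
set $S$ of switches, let $\phi_j$ be the permutation of $\{0,1\}^h$ that flips
the $j$-th coordinate of a vector whenever its other coordinates $\sigma$
satisfy $(j,\sigma)\in S$. Let $Z_S$ be the set of the $2^h$ pairs $(x,y)$ with
$x=\phi_h\circ\dots\circ\phi_1(y)$. For such a pair, the vector obtained from
$y$ after $j$ steps is $(x_1,\dots,x_j,y_{j+1},\dots,y_h)$. Define
\[
    R_{j,\sigma} \ := \ \{(x,y) : x_i=\sigma_i \text{ for } i<j,\ \ x_j=1,\ \
    y_j=0,\ \ y_i=\sigma_i \text{ for } i>j\}.
\]
Exactly one $y$ is sent by the first $j-1$ steps to the vector $\sigma$ with a
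$0$ inserted at position $j$. Hence $Z_S$ meets $R_{j,\sigma}$ if and only if
this vector is flipped in step $j$, that is, if and only if $(j,\sigma)\in S$.

Identify $x$ with the integer $\sum_ix_i2^{h-i}$ and $y$ with the integer
$\sum_iy_i2^{i-1}$. Then each $R=R_{j,\sigma}$ is a product
$[a,a']\times[b,b']$ of two intervals of integers. With $T=2^{h+1}$ put
\[
    v(x,y):=(T^{-x},T^{x},T^{-y},T^{y}), \qquad
    p(R):=(T^{-a},T^{a'},T^{-b},T^{b'}).
\]
If $(x,y)\in R$, then $v(x,y)\le p(R)$ coordinatewise. Otherwise some coordinate
of $v(x,y)$ is at least $T$ times the corresponding coordinate of $p(R)$. Let
$P_S$ be the convex hull of the $2^h$ boxes
\[
    \{u\in\R^4 : v(x,y)\le u\le T^{2^h}(1,1,1,1)\}, \qquad (x,y)\in Z_S.
\]
It has at most $2^{h+4}$ vertices. If $Z_S$ meets $R$, then $p(R)$ lies in one
of the boxes. Conversely, if $p(R)\in P_S$, then $p(R)$ is coordinatewise at
least a convex combination of the positive vectors $v(x,y)$ with
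$(x,y)\in Z_S$. One of the coefficients is at least $2^{-h}$. For this pair we
get $v(x,y)\le2^hp(R)<T\,p(R)$, and so $(x,y)\in R$. Therefore
$p(R_{j,\sigma})\in P_S$ if and only if $(j,\sigma)\in S$.
\end{proof}

\end{document}
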